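\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}

\title{Golod--Shafarevich algebras with two-term relations: free subalgebras and images of prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely presented Golod--Shafarevich algebra whose relations are homogeneous and have at most two terms contains noncommutative free subalgebras, and maps onto a prime Noetherian algebra of linear growth. It also has graded images of every growth type. The field is arbitrary, and the only restriction on the number and the degrees of the relations is the Golod--Shafarevich inequality itself. We also prove that a finitely presented graded semigroup of purely exponential growth contains a free subsemigroup of rank two, and so cannot be nil.
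\end{abstract}

\section*{Introduction}

The Golod--Shafarevich inequality \cite{gs} gave the first finitely generated nil algebras of infinite dimension \cite{g}. Golod's construction uses infinitely many relations, and it is natural to ask whether a Golod--Shafarevich algebra with finitely many relations must contain a free subalgebra. Smoktunowicz \cite{s} proved that it does, and that it has a prime Noetherian image of linear growth, when the relations are few and their degrees are suitably separated. Her numerical hypotheses are much stronger than the Golod--Shafarevich inequality.

We remove these hypotheses for relations with at most two terms. This class includes the homogeneous semigroup relations $u=v$ and $u=0$, as well as the relations $u=\alpha v$ with an arbitrary scalar $\alpha$.

\begin{theorem}\label{main}
Let $K$ be a field, and let $A$ be the $K$-algebra with $d$ generators of degree one and finitely many homogeneous relations, each having at most two terms. Let $r_i$ be the number of relations of degree $i$, and suppose that
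\begin{equation}\label{GS}
1-dt+\sum_{i\geq1}r_it^i<0\qquad\text{for some }t\in(0,1).
\end{equation}
Put $\lambda=\lim_n(\dim A(n))^{1/n}$. Then $\lambda>1$, and the following hold.
\begin{enumerate}[\rm(1)]
\item There is $c>0$ such that, for infinitely many $m$, the algebra $A$ contains a free subalgebra whose free generators are at least $c\lambda^m$ monomials of degree $m$. In particular, $A$ contains a free subalgebra generated by two monomials of the same degree.
\item $A$ maps onto a graded, prime, Noetherian algebra of linear growth which satisfies a polynomial identity.
\item For every finitely generated infinite-dimensional $K$-algebra $\Lambda$, some graded homomorphic image of $A$ has the same growth as $\Lambda$.
\end{enumerate}
\end{theorem}

Theorem~\ref{general} is more general: it replaces \eqref{GS} by the growth condition $\lambda>1$, $\dim A(n)=O(\lambda^n)$. We will see that $\dim A(m)=O(\lambda^m)$ under \eqref{GS}, so the number of generators in (1) is optimal up to the constant $c$. The finiteness of the presentation is essential. For large $k$, the extra relations $w^k=0$, where $w$ runs over all nonempty monomials, preserve \eqref{GS} and make every such monomial nilpotent.

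We do not settle the question for arbitrary relations, and Theorem~\ref{main} does not contain the theorem of \cite{s}. For arbitrary relations we get the conclusions under a stronger inequality, in which a homogeneous relation with $k$ terms is counted $\lceil k/2\rceil$ times (Corollary~\ref{many}). Proposition~\ref{example} shows that relations with many terms can behave quite differently. We also do not treat the boundary case, in which the left side of \eqref{GS} has minimum zero.

We now recall some related results. Zelmanov \cite[Problem 5]{z} asked whether Golod--Shafarevich algebras have infinite-dimensional images of polynomial growth. This is false in general, and true when there are few relations and their degrees are sparse; see \cite{sb} and the references there, and also \cite{s2}. Part (3) gives a positive answer for the algebras of Theorem~\ref{main}, with any prescribed growth. Finite presentation alone does not give non-nilpotent elements: Ivanov-Pogodaev and Kanel-Belov \cite{ik} constructed an infinite finitely presented nil semigroup, and an infinite-dimensional finitely presented nil algebra is constructed in \cite{oai}. Corollary~\ref{semigroup} shows that a graded semigroup of this kind never has purely exponential growth.

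Finitely presented monomial algebras of exponential growth contain free subalgebras, by a theorem of Anick recalled in \cite{s}; without finite presentation this fails \cite{bg}. Blachar, Greenfeld and Shideler \cite{bgs} found free subsemigroups in random semigroups of density below $1/2$, by choosing words which avoid both sides of every relation. Such words need not exist under \eqref{GS}. For example, take generators $x,y,z$, the relation $xy=yx$, and the relations $w=0$ for all monomials $w$ of degree $n$ which contain neither $xy$ nor $yx$. There are $O((1+\sqrt2)^n)$ such monomials, so \eqref{GS} holds at $t=2/5$ when $n$ is large. But every word of length $n$ contains a monomial occurring in a relation.

Our proof is modelled on the crossing sequence argument for one-tape Turing machines \cite{h}. The factorizations of a nonzero monomial form a graded module. A growth estimate shows that this module is usually of bounded width. We find two places where it looks the same, cut it there, and glue the resulting pieces in any order.

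\subsection{Notation}
Throughout, $K$ is any field and $F$ is the free unital $K$-algebra on $d$ generators of degree one. A \emph{two-term relation} is a nonzero homogeneous element of $F$, of positive degree, which is a linear combination of at most two monomials. Modules are right modules. The component of degree $n$ of a graded algebra or module $X$ is denoted by $X(n)$.

For a graded quotient $A$ of $F$ we write $a_n=\dim A(n)$, with $a_n=0$ for $n<0$, and $\lambda=\lim_n a_n^{1/n}$. Since $a_{n+m}\leq a_na_m$, the limit exists and $a_n\geq\lambda^n$ for all $n$. We say that $A$ has \emph{purely exponential growth} if $\lambda>1$ and $a_n\leq C\lambda^n$ for some constant $C$ and all $n\geq0$. It has \emph{linear growth} if it is infinite-dimensional and the $a_n$ are bounded. Two finitely generated algebras have the \emph{same growth} if their growth functions $f,g$ satisfy $f(n)\leq kg(kn)$ and $g(n)\leq kf(kn)$ for some $k$ and all $n\geq1$; see \cite{kl}.

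\section{General construction}\label{construction}

In this section $A=F/I$, where $I$ is generated by two-term relations of degrees at most $\ell$. Let $S(n)$ be the set of one-dimensional subspaces of $A(n)$ which are spanned by monomials. We call its elements \emph{lines}. Two monomials are \emph{adjacent} if they have the form $aub$ and $avb$, where $u$ and $v$ are the two monomials of a defining relation.

\begin{lemma}\label{lines}
The space $A(n)$ is the direct sum of the lines in $S(n)$, so $|S(n)|=a_n$. Any two monomials which span the same line are joined by a chain of adjacent monomials, all spanning this line.
\end{lemma}
\begin{proof}
Consider the equivalence relation generated by adjacency. The space $I(n)$ is spanned by the elements $afb$ of degree $n$, with $a,b$ monomials and $f$ a defining relation. Each of them lies in the span of one class. Hence $A(n)$ is the direct sum of the images of the spans of the classes. The images of two equivalent monomials differ by a nonzero scalar factor, so each class spans either a line or zero in $A$.
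\end{proof}

A product of lines and monomials is a line or zero. For each line $s$ we fix a monomial $\hat s$ which spans it.

For $s\in S(n)$ we define a directed graph $\Gamma(s)$. Its vertices of \emph{level} $i$ are the pairs $(p,q)\in S(i)\times S(n-i)$ with $pq=s$. For a generator $x$, there is an edge labelled $x$ from $(p,q)$ to $(p',q')$ if $p'=px$ and $q=xq'$. It follows that a monomial $w$ labels a path from a vertex $(p,q)$ to a vertex $(p',q')$ if and only if
\begin{equation}\label{path}
p'=pw\quad\text{and}\quad q=wq'.
\end{equation}
This path is unique, since its vertices are the pairs $(pw_1,w_2q')$ with $w=w_1w_2$. In particular, every monomial spanning $s$ labels a unique path from level $0$ to level $n$.

To each vertex $(p,q)$ attach a copy of the line $p$. Let $M^s(i)$ be the direct sum of the copies attached to the vertices of level $i$, and put $M^s=\bigoplus_iM^s(i)$. To an edge from $(p,q)$ to $(p',q')$ labelled $x$, attach the isomorphism $p\to p'$ given by right multiplication by $x$. Let $x$ act on $M^s$ as the sum of the maps attached to the edges labelled $x$.

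\begin{lemma}\label{module}
$M^s$ is a graded $A$-module.
\end{lemma}
\begin{proof}
The component of the action of a monomial $w$ from $(p,q)$ to $(p',q')$ is right multiplication by $w$ if \eqref{path} holds, and is zero otherwise. A monomial which is zero in $A$ labels no path, so it acts as zero. If $u=\alpha v$ in $A$ with $\alpha\neq0$, then \eqref{path} is the same condition for $u$ and for $v$, so $u-\alpha v$ acts as zero.
\end{proof}

Let $0\leq i\leq n-\ell$. The \emph{window} of $s$ at $i$ consists of the following data:
\begin{itemize}
\item[1.] the spaces $M^s(i),\ldots,M^s(i+\ell)$, with their decompositions into the summands attached to vertices, and the action of the generators between these spaces;
\item[2.] two equivalence relations on the vertices of level $i$: vertices are \emph{left equivalent} if they have the same first coordinate, and \emph{right equivalent} if they have the same second coordinate;
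\item[3.] a \emph{marked vertex}, namely the vertex of level $i$ on the path labelled $\hat s$.
\end{itemize}
An isomorphism of windows is a sequence of $\ell+1$ linear isomorphisms which commute with the generators, take summands to summands, and preserve the data in 2 and 3. The two windows may belong to different lines and different positions. The \emph{type} of a window is its isomorphism class.

The \emph{graph} of the window is the part of $\Gamma(s)$ in levels $i,\ldots,i+\ell$, with the levels renumbered $0,\ldots,\ell$, together with the labels and the data in 2 and 3. There are only finitely many such graphs of a given size, up to isomorphism. A graph may, however, carry infinitely many types, because of the scalars in the relations. The next lemma will control them.

\begin{lemma}\label{window}
\begin{enumerate}[\rm(a)]
\item The graph of a window is connected, when the directions of the edges are ignored.
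\item Suppose that the graphs of two windows are isomorphic by a map which preserves the first coordinate of every vertex. Then the windows have the same type. The same holds for a map which preserves the second coordinate of every vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A vertex $(p,q)$ lies on the path labelled by the monomial $\hat p\hat q$, which spans $s$. The paths of two adjacent monomials spanning $s$ differ in at most $\ell-1$ levels, so they have a common vertex in the window. Now use Lemma~\ref{lines}.

(b) For first coordinates this is immediate from the definition of $M^s$. For second coordinates, fix a nonzero linear functional $\delta$ on $s$. Identify the summand attached to $(p,q)$ with the dual space $q^*$, by sending $a\in p$ to the functional $b\mapsto\delta(ab)$. This is an isomorphism, since $pq\neq0$. The map attached to an edge from $(p,q)$ to $(p',q')$ labelled $x$ then sends $\varphi\in q^*$ to the functional $b\mapsto\varphi(xb)$ on $q'$. It depends only on $q$, $x$ and $q'$.
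\end{proof}

\section{Algebras with arbitrary relations}

In this section the relations may have any number of terms. We first show that the Golod--Shafarevich inequality forces purely exponential growth. For languages with few forbidden words, that is, for monomial algebras, estimates of this kind were obtained by Pavlov \cite{p}.

\begin{proposition}\label{growth}
Let $A=F/I$, where $I$ is generated by homogeneous elements of positive degree, $r_i$ of which have degree $i$. The set of relations may be infinite. If \eqref{GS} holds, then $A$ has purely exponential growth.
\end{proposition}
\begin{proof}
Put $\pi(t)=t^{-1}-d+\sum_ir_it^{i-1}$, and choose $t_1\in(0,1)$ with $\pi(t_1)<0$. The function $\pi$ is convex on $(0,t_1]$ and positive near $0$. Hence it has a zero $t_0\in(0,t_1)$, and $\pi'(t_0)<0$. Therefore
\[
\theta:=-t_0^2\pi'(t_0)=1-\sum_i(i-1)r_it_0^i>0.
\]

We claim that $a_n\leq t_0a_{n+1}$ for all $n\geq0$. Suppose that this holds for all smaller indices, so that $a_{n+1-i}\leq t_0^{i-1}a_n$ for $i\geq1$. The space $A(n+1)$ is the quotient of $A(n)\otimes F(1)$ by the images of the spaces $F(n+1-i)f$, where $f$ is a relation of degree $i$. Such an image has dimension at most $a_{n+1-i}$, because $I(n+1-i)f\subseteq I(n)F(1)$. Hence
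\[
a_{n+1}\geq da_n-\sum_ir_ia_{n+1-i}\geq a_n\Big(d-\sum_ir_it_0^{i-1}\Big)=a_n/t_0.
\]
This proves the claim, and shows that $\lambda\geq1/t_0>1$.

The kernel of the multiplication $A(n)\otimes A(m)\to A(n+m)$ is spanned by the images of the elements $ufv$ in which the relation $f$ meets both tensor factors. Here $\deg f=i$, $u\in F(n-k)$ and $v\in F(m-i+k)$ for some $1\leq k\leq i-1$. The image of $ufv$ depends only on $f$, $k$ and the classes of $u$ and $v$ in $A$. By the claim, the kernel has dimension at most
\[
\sum_ir_i\sum_{k=1}^{i-1}a_{n-k}a_{m-i+k}\leq a_na_m\sum_i(i-1)r_it_0^i.
\]
Thus $a_{n+m}\geq\theta a_na_m$. It follows that $\theta a_{kn}\geq(\theta a_n)^k$ for all $k\geq 1$. Taking $k$th roots and letting $k\to\infty$ gives $a_n\leq\lambda^n/\theta$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{main}. A quadratic algebra with fewer than $d^2/4$ two-term relations has a non-nilpotent monomial of degree one or two. Indeed, more than half of the quadratic monomials occur in no relation, so there are generators $x,y$, possibly equal, such that neither $xy$ nor $yx$ occurs. For general quadratic relations there is no such bound on the degree, however small their proportion is. The relations (i) below are adapted from the coded caching scheme of Maddah-Ali and Niesen \cite{mn}.

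\begin{proposition}\label{example}
For every $\varepsilon>0$ and $m\geq1$ there is an algebra with $d$ generators and fewer than $\varepsilon d^2$ quadratic relations, for some $d$, in which $w^2=0$ for all monomials $w$ of degrees $1,\ldots,m$.
\end{proposition}
\begin{proof}
Choose $j\geq1$ with $m/(j+1)<\varepsilon/2$, and a finite set $Z_0$ with $|Z_0|>j$ and $mj^m/|Z_0|<\varepsilon/2$. Let $Z_{e+1}$ be the set of $j$-element subsets of $Z_e$. Put $\supp z=\{z\}$ for $z\in Z_0$. For $z\in Z_{e+1}$, let $\supp z$ be the union of the supports of the elements of $z$. Thus $|\supp z|\leq j^e$ for $z\in Z_e$.

The generators are the tuples $x=(x[0],\ldots,x[m-1])\in Z_0\times\cdots\times Z_{m-1}$. There are two kinds of relations.
\begin{itemize}
\item[(i)] Fix $0\leq e\leq m-2$, a subset $D\subseteq Z_e$ with $j+1$ elements, and all coordinates of two generators $x,y$ except $x[e]$ and $y[e+1]$. The sum of the $j+1$ monomials $xy$ with $x[e]\in D$ and $y[e+1]=D\setminus\{x[e]\}$ is zero.
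\item[(ii)] If $y[0]\in\supp x[e]$ for some $e$, then $xy=0$.
\end{itemize}
For each $e$, a monomial occurs in at most one relation (i). Hence there are at most $md^2/(j+1)+mj^md^2/|Z_0|<\varepsilon d^2$ relations.

It suffices to show that $y_0y_1\cdots y_n=0$ whenever $1\leq n\leq m$ and $y_0[0]=y_n[0]$. Call this common coordinate $z$. We show by induction on $e\leq n-1$ that the monomial is a linear combination of monomials $y'_0\cdots y'_{n-1}y_n$ with $z\in\supp y'_e[e]$. This is clear for $e=0$. Take such a monomial, with $e\leq n-2$. If $y'_e[e]\in y'_{e+1}[e+1]$, then $z\in\supp y'_{e+1}[e+1]$ already. Otherwise rewrite $y'_ey'_{e+1}$ by the relation (i) with $D=y'_{e+1}[e+1]\cup\{y'_e[e]\}$. In each of the other $j$ terms, coordinate $e+1$ of the second letter contains $y'_e[e]$, so its support contains $z$. This completes the induction. For $e=n-1$ all the monomials obtained are zero by (ii).
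\end{proof}

\section{Counting windows}\label{counting}

In Sections \ref{counting} and \ref{gluing}, the algebra $A$ is as in Section~\ref{construction} and has purely exponential growth. Thus
\[
\lambda^n\leq|S(n)|\leq C\lambda^n\qquad\text{for all }n\geq0.
\]
For a line $p$, let $\iota(p)$ be the number of pairs $(p',x)$, with $p'$ a line and $x$ a generator, such that $p'x=p$. Similarly, let $\iota'(q)$ be the number of pairs $(x,q')$ with $xq'=q$. Fix an integer $W\geq4(\ell+1)(2d+1)C^2$. A window is \emph{good} if it has at most $W$ vertices, and $\iota(p)\leq W$ and $\iota'(q)\leq W$ for each of its vertices $(p,q)$.

\begin{lemma}\label{good}
For $0\leq i\leq n-\ell$, there are at most $\lambda^n/4$ lines $s\in S(n)$ whose window at $i$ is not good.
\end{lemma}
\begin{proof}
A pair $(p,q)\in S(k)\times S(n-k)$ is a vertex of at most one graph $\Gamma(s)$. Hence the windows at $i$ have at most $(\ell+1)C^2\lambda^n$ vertices altogether, and at most $(\ell+1)C^2\lambda^n/W$ of them have more than $W$ vertices.

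Next, $\sum_{p\in S(k)}\iota(p)\leq da_{k-1}\leq dC\lambda^k$. So at most $dC\lambda^k/W$ lines $p\in S(k)$ have $\iota(p)>W$. They occur as first coordinates in at most $dC^2\lambda^n/W$ of the graphs $\Gamma(s)$. The same bound holds for $\iota'$ and second coordinates. Summing over the $\ell+1$ levels, we find that at most $(\ell+1)(2d+1)C^2\lambda^n/W$ windows are not good.
\end{proof}

\begin{lemma}\label{types}
There is a constant $B$ with the following property. For each line $p$, the good windows whose marked vertex has first coordinate $p$ have at most $B$ different types. The same holds for second coordinates.
\end{lemma}
\begin{proof}
Good windows have finitely many graphs up to isomorphism, say $\kappa$. Fix one of them. By Lemma~\ref{window}(a) it has a spanning tree. Starting at the marked vertex, we recover the first coordinates of all vertices along this tree.

For an edge from $(p_1,q_1)$ to $(p_2,q_2)$ labelled $x$, the line $p_1$ determines $p_2=p_1x$. Given $p_2$, there are at most $\iota(p_2)\leq W$ possibilities for $p_1$. So there are at most $W^W$ ways to assign first coordinates, and by Lemma~\ref{window}(b) each assignment determines the type. For second coordinates, $q_2$ determines $q_1=xq_2$, and $q_1$ leaves at most $\iota'(q_1)\leq W$ possibilities for $q_2$. Thus we can take $B=\kappa W^W$.
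\end{proof}

The type of a window is nearly determined by the left half of a monomial, and also by its right half. Since a fixed proportion of all pairs of halves fit together, a bounded number of types must account for many windows. This is the idea of the next proof.

\begin{lemma}\label{repeat}
There is $\gamma>0$ such that for every integer $h>\ell$ we can find integers $i\geq0$, $m\geq h$ and $n\geq i+m+\ell$, a type $\tau$, and a set $Z\subseteq S(n)$ with the following properties: $|Z|\geq\gamma\lambda^n$, and for every $s\in Z$ the windows of $s$ at $i$ and at $i+m$ both have type $\tau$.
\end{lemma}
\begin{proof}
Let $\lambda^i\mu_i(\tau)$ be the number of lines in $S(i)$ which are the first coordinate of the marked vertex of some good window of type $\tau$. Define $\lambda^j\nu_j(\tau)$ in the same way, using $S(j)$ and second coordinates. Put $G=BC$. By Lemma~\ref{types},
\[
\sum_\tau\mu_i(\tau)\leq G,\qquad\sum_\tau\nu_j(\tau)\leq G.
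\]
A line is the product of the two coordinates of its marked vertex. Hence at most $\lambda^{i+j}\mu_i(\tau)\nu_j(\tau)$ lines in $S(i+j)$ have a good window of type $\tau$ at $i$.

Fix an integer $N\geq32G^2C$, independent of $h$, and put $J=\{h,2h,\ldots,Nh\}$. Let $\bar\mu$ and $\bar\nu$ be the averages of $\mu_i$ and $\nu_i$ over $i\in J$. Let $T$ be the set of types with $\bar\mu(\tau)>1/(4G)$. Then $|T|\leq4G^2$.

For $i,j\in J$, let $\lambda^{i+j}f(i,j)$ be the number of lines in $S(i+j)$ whose window at $i$ is good and has its type in $T$. By Lemma~\ref{good} and the inequality $|S(i+j)|\geq\lambda^{i+j}$,
\[
f(i,j)\geq\frac34-\sum_{\tau\notin T}\mu_i(\tau)\nu_j(\tau).
\]
Averaging over $i$ and $j$ independently, we get
\[
\frac1{N^2}\sum_{i,j\in J}f(i,j)\geq\frac34-\sum_{\tau\notin T}\bar\mu(\tau)\bar\nu(\tau)\geq\frac34-\frac{G}{4G}=\frac12.
\]
The sum $i+j$ takes fewer than $2N$ values. So there is $n$ for which the sum of the $f(i,j)$ over $i,j\in J$ with $i+j=n$ is at least $N/4$.

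For $s\in S(n)$, let $k(s)\leq N$ be the number of $i\in J$ such that $n-i\in J$ and the window of $s$ at $i$ is good and has its type in $T$. We have shown that $\sum_sk(s)\geq N\lambda^n/4$. The lines with $k(s)\leq|T|$ contribute at most $4G^2C\lambda^n\leq N\lambda^n/8$ to this sum. Therefore at least $\lambda^n/8$ lines have $k(s)>|T|$.

Each of these lines has two windows of the same type $\tau\in T$, at positions $i<i+m$ in $J$ with $n-i-m\in J$. There are at most $4G^2N^2$ choices for the triple $(i,m,\tau)$. So one triple serves at least $\gamma\lambda^n$ lines, where $\gamma=1/(32G^2N^2)$.
\end{proof}

\begin{proposition}\label{blocks}
There is $c>0$ such that for every integer $h>\ell$ we can find $i,m,n,\tau$ as in Lemma~\ref{repeat}, a set $Y$ of at least $c\lambda^m$ monomials of degree $m$, and lines $s_y\in S(n)$, for $y\in Y$, such that:
\begin{enumerate}[\rm(a)]
\item the windows of $s_y$ at $i$ and at $i+m$ have type $\tau$;
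\item $y$ labels a path in $\Gamma(s_y)$ from the marked vertex of level $i$ to the marked vertex of level $i+m$;
\item no other element of $Y$ labels a path in $\Gamma(s_y)$ from level $i$ to level $i+m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{repeat}. For $s\in Z$, let $X(s)$ be the set of $b\in S(m)$ such that $s=pbq$ for some $p\in S(i)$ and $q\in S(n-i-m)$. There are at most $C^3\lambda^n$ triples $(p,b,q)$, so $\sum_s|X(s)|\leq C^3\lambda^n$. Hence at least $\gamma\lambda^n/2$ lines $s\in Z$ satisfy $|X(s)|\leq E$, where $E=2C^3/\gamma$.

Let $y(s)$ be the subword of $\hat s$ in positions $i+1,\ldots,i+m$, and let $b(s)\in X(s)$ be the line it spans. A given line equals $b(s)$ for at most $a_ia_{n-i-m}\leq C^2\lambda^{n-m}$ lines $s$. So we can choose $Z'\subseteq Z$, with $|Z'|\geq\gamma\lambda^m/(2C^2)$, on which $b$ is injective and $|X(s)|\leq E$.

For distinct $s,s'\in Z'$, draw an arrow from $s$ to $s'$ if $b(s')\in X(s)$. At most $E$ arrows leave each element, so every nonempty subset of $Z'$ has an element joined to at most $2E$ others in that subset. Choosing such elements successively and discarding their neighbours, we obtain $Z''\subseteq Z'$ with no arrows and with $|Z''|\geq|Z'|/(2E+1)$.

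Put $Y=\{y(s):s\in Z''\}$ and $s_{y(s)}=s$. Properties (a) and (b) hold by construction. Property (c) follows from \eqref{path}, since there are no arrows in $Z''$. We can take $c=\gamma/(2C^2(2E+1))$.
\end{proof}

\section{Constructing modules from blocks}\label{gluing}

Fix $h>\ell$ and the data given by Proposition~\ref{blocks}. Choose a window $\Omega$ of type $\tau$, and let $V$ be its lowest level. For each $y\in Y$, fix isomorphisms of $\Omega$ with the windows of $s_y$ at $i$ and at $i+m$.

The \emph{block} of $y$ consists of the spaces $M^{s_y}(i),\ldots,M^{s_y}(i+m)$ and the action of the generators between them. The chosen isomorphisms identify its first and last levels with $V$. Let $H$ be the largest dimension of a level of any block.

Let $\sigma=(y_0,\ldots,y_{k-1})$ be a nonempty word in the alphabet $Y$. We define a graded $F$-module $M_\sigma$ with levels $0,\ldots,km$. Its levels $jm,\ldots,(j+1)m$ form a copy of the block of $y_j$, and consecutive blocks are glued along $V$. The generators act as zero on level $km$. We write $w_\sigma=y_0\cdots y_{k-1}$, which is a monomial of degree $km$.

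\begin{lemma}\label{glued}
$M_\sigma$ is an $A$-module.
\end{lemma}
\begin{proof}
Let $j<k-1$. The first $\ell+1$ levels of the block of $y_{j+1}$ are isomorphic to $\Omega$, and so are the levels $i+m,\ldots,i+m+\ell$ of $M^{s_{y_j}}$. On the lowest level these isomorphisms are the ones used for gluing. Hence the levels $jm,\ldots,(j+1)m+\ell$ of $M_\sigma$, with the action between them, are isomorphic to the levels $i,\ldots,i+m+\ell$ of $M^{s_{y_j}}$.

The defining relations have degrees at most $\ell$. By Lemma~\ref{module}, they annihilate the levels $jm,\ldots,(j+1)m-1$. A relation applied to a level of the last block either stays within that block or passes beyond level $km$. In both cases it acts as zero.
\end{proof}

\begin{lemma}\label{separate}
Let $\sigma,\sigma'\in Y^k$. Then $M_\sigma(0)w_{\sigma'}\neq0$ if and only if $\sigma'=\sigma$.
\end{lemma}
\begin{proof}
For $y,y'\in Y$, let $\Phi_y(y'):V\to V$ be the action of $y'$ from the first to the last level of the block of $y$. If $\sigma'=(y'_0,\ldots,y'_{k-1})$, then $w_{\sigma'}$ acts on $M_\sigma(0)$ by applying the maps $\Phi_{y_j}(y'_j)$ in order. By Proposition~\ref{blocks}(c), we have $\Phi_y(y')=0$ for $y'\neq y$. This settles the case $\sigma'\neq\sigma$.

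Let $U\subseteq V$ be the sum of the summands attached to the vertices which are left equivalent to the marked vertex. Let $U'$ be the same sum with the marked vertex omitted, so that $\dim U/U'=1$. It suffices to show that every $\Phi_y(y)$ preserves $U$ and $U'$, and is nonzero on $U/U'$.

Let $(p_0,q_0)$ and $(p_1,q_1)$ be the marked vertices of $\Gamma(s_y)$ at levels $i$ and $i+m$. By Proposition~\ref{blocks}(b), we have $p_1=p_0y$ and $q_0=yq_1$. A path labelled $y$ from a vertex $(p_0,q)$ ends at a vertex $(p_1,q')$, so $U$ is preserved. If $q'=q_1$, then $q=yq_1=q_0$, so $U'$ is preserved. Finally, there is exactly one path labelled $y$ between the marked vertices, and it carries a nonzero map.
\end{proof}

Let $\mathcal L$ be a nonempty set of nonempty words in the alphabet $Y$, closed under taking nonempty subwords. Write $\mathcal L(k)$ for the set of its words of length $k$. Let $R_{\mathcal L}$ be the quotient of $A$ by the annihilator of $\bigoplus_{\sigma\in\mathcal L}M_\sigma$. This is a graded algebra.

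\begin{lemma}\label{dimension}
The monomials $w_\sigma$, for $\sigma\in\mathcal L(k)$, are linearly independent in $R_{\mathcal L}(km)$. For $n'\geq1$ and $k=\lceil n'/m\rceil$,
\[
\dim R_{\mathcal L}(n')\leq mH^2\big(|\mathcal L(k)|+|\mathcal L(k+1)|\big).
\]
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{separate}. For the second, let $a\in A(n')$ act on level $jm+e$ of $M_\sigma$, where $\sigma\in\mathcal L$ and $0\leq e<m$. The action is zero if $jm+e+n'$ exceeds the top level of $M_\sigma$. Otherwise it coincides with the action of $a$ on level $e$ of $M_{\sigma'}$, where $\sigma'$ is the subword of $\sigma$ of length $\lceil(e+n')/m\rceil$ starting at $y_j$. This length is $k$ or $k+1$. Hence $R_{\mathcal L}(n')$ embeds in the direct sum of the spaces $\operatorname{Hom}_K(M_{\sigma'}(e),M_{\sigma'}(e+n'))$, taken over $0\leq e<m$ and $\sigma'\in\mathcal L(k)\cup\mathcal L(k+1)$.
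\end{proof}

\section{Free subalgebras and Noetherian images}

We will use the theorem of Small and Warfield \cite{sw}: a finitely generated prime algebra of Gelfand--Kirillov dimension one over a field is a finitely generated module over its centre, and this centre is Noetherian. Such an algebra is therefore Noetherian and satisfies a polynomial identity.

\begin{theorem}\label{general}
Let $A=F/I$, where $I$ is generated by finitely many two-term relations. If $A$ has purely exponential growth, then conclusions {\rm(1)--(3)} of Theorem~\ref{main} hold.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{gluing}. Recall that $m\geq h$ and $|Y|\geq c\lambda^m$, where $c$ does not depend on $h$.

(1) Let $\mathcal L$ be the set of all nonempty words in $Y$. By Lemma~\ref{dimension}, the products of $k$ elements of $Y$ are linearly independent in $A$. Products of different lengths have different degrees. Hence $Y$ freely generates a free subalgebra. Since $h$ is arbitrary, this happens for infinitely many $m$, and $|Y|\geq2$ when $h$ is large.

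(2) Choose $y\in Y$, let $\mathcal L$ consist of the words in the single letter $y$, and put $R=R_{\mathcal L}$. By Lemma~\ref{dimension}, the element $y$ is not nilpotent in $R$, and $\dim R(n)\leq2mH^2$ for all $n$. Choose a homogeneous ideal $Q$ of $R$ which is maximal among those containing no power of $y$.

If two homogeneous ideals properly contain $Q$, then each contains a power of $y$, and so does their product. Thus a product of nonzero homogeneous ideals of $R/Q$ is nonzero. The highest homogeneous components of the elements of any nonzero ideal span a nonzero homogeneous ideal, so $R/Q$ is prime. It is infinite-dimensional, because $y$ is not nilpotent in it, and its components have bounded dimensions. So it has linear growth, and the Small--Warfield theorem applies.

(3) Adjoining an identity does not change the growth, so we may assume that $\Lambda$ is unital. Take $h$ so large that $\Lambda$ has a generating set indexed by $Y$. Order the words in $Y$ by length and then lexicographically. Let $\mathcal L$ consist of the nonempty words whose value in $\Lambda$ is not a linear combination of the values of smaller words. This set is closed under taking nonempty subwords, and the growth function of $\Lambda$ is
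\[
g(k)=1+|\mathcal L(1)|+\cdots+|\mathcal L(k)|.
\]
Let $f(n)=\sum_{j\leq n}\dim R_{\mathcal L}(j)$ be the growth function of $R_{\mathcal L}$. Lemma~\ref{dimension} gives
\[
g(k)\leq f(km)\qquad\text{and}\qquad f(n)\leq2m^2H^2g(n+1).
\]
Hence $R_{\mathcal L}$ and $\Lambda$ have the same growth.
\end{proof}

\begin{corollary}\label{semigroup}
Let $S$ be a semigroup, possibly with zero, given by finitely many generators and finitely many relations of the form $u=0$ or $u=v$, where $u$ and $v$ have the same length. Let $s_n$ be the number of its nonzero elements of length $n$. If $\lambda=\lim_ns_n^{1/n}>1$ and $s_n=O(\lambda^n)$, then $S$ contains a free subsemigroup of rank two. In particular, $S$ is neither nil nor periodic.
\end{corollary}
\begin{proof}
The algebra with the same presentation has $a_n=s_n$ for $n\geq1$. Apply part (1) of Theorem~\ref{general}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} By Proposition~\ref{growth}, the algebra $A$ has purely exponential growth. The result now follows from Theorem~\ref{general}.\hfill$\square$

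\begin{corollary}\label{many}
Let $f_1,\ldots,f_\xi\in F$ have zero constant terms, and let $k_{ij}$ be the number of monomials of degree $i$ occurring in $f_j$. Suppose that
\[
1-dt+\sum_{i,j}\lceil k_{ij}/2\rceil t^i<0\qquad\text{for some }t\in(0,1).
\]
Then $F/(f_1,\ldots,f_\xi)$ contains a free subalgebra generated by two monomials of the same degree, and has homomorphic images as in parts {\rm(2)} and {\rm(3)} of Theorem~\ref{main}.
\end{corollary}
\begin{proof}
Write the component of degree $i$ of $f_j$ as a sum of $\lceil k_{ij}/2\rceil$ two-term relations, and impose each of them separately. This gives a homomorphic image to which Theorem~\ref{main} applies. Monomials which generate a free subalgebra in this image also do so in $F/(f_1,\ldots,f_\xi)$.
\end{proof}

\end{document}
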